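\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title[Exponential resolvent estimates with cylindrical ends]{Exponential resolvent estimates and embedded eigenvalues on manifolds with cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Burq, the cutoff resolvent of a compactly supported perturbation of the Euclidean Laplacian grows at most exponentially in the frequency, whatever the trapping. On manifolds with cylindrical ends this can fail, because of embedded eigenvalues. We prove that they are the only obstruction: on every such manifold, the cutoff resolvent at energy $E$ is bounded by $e^{C\sqrt E}D^{-3}$, where $D$ is the distance to the metrics which have an eigenvalue near $E$. We deduce exponential resolvent bounds and logarithmic wave decay, for arbitrary trapping, when the ends are wide enough.

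We also prove that the obstruction is dense. In every dimension, for every cross section, and for every $n\in\{0,1,\dots,\infty\}$, the metrics with exactly $n$ eigenvalues are dense in the $C^\infty$ topology. As a result, a generic metric has purely absolutely continuous spectrum but violates any prescribed resolvent bound and any prescribed rate of wave decay.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Resolvent estimates without assumptions on the trapping}

High energy resolvent estimates on manifolds of infinite volume are of two kinds. Polynomial bounds require the trapping to be mild. Exponential bounds require nothing of the trapping, and depend only on the structure at infinity. These were found by Burq \cite{Bu} for Euclidean ends, and extended to many other ends by Cardoso and Vodev \cite{CV}.

For manifolds with infinite cylindrical ends, estimates of the first kind are due to Christiansen and Datchev \cite{CD1,CD4}. Burq's estimate, on the other hand, is false in this class: a cylinder with a rotationally symmetric bulge has infinitely many eigenvalues embedded in its continuous spectrum $[0,\infty)$ \cite{CZ,Pa}. In this paper we determine what takes its place.

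Let $X$ be a connected manifold without boundary, of dimension $d\ge2$, which contains $(-1,\infty)_r\times Y$ as an open subset. Here $(Y,g_Y)$ is a closed Riemannian manifold, possibly disconnected. Put $r=-1$ on the rest of $X$, write $X_R:=\{r\le R\}$, and assume that the \emph{core} $X_0$ is compact. Let $\M$ be the space of smooth metrics on $X$ which equal $dr^2+g_Y$ for $r\ge0$, with the $C^\infty$ topology. Given a metric, let $\Delta\le0$ be its Laplacian, and let $R(z):=(-\Delta-z)^{-1}$.

We first illustrate our general estimate on a class of examples.

\begin{ex}\label{ex:wide}
Take any $g\in\M$. Let $F\colon[0,\infty)\to(0,\infty)$ be smooth, equal to $1$ on $[0,1]$, equal to a constant $F_\infty$ for large $r$, and such that $F\le F_\infty$ everywhere. Let $g_F:=g$ on $X_0$, and $g_F:=dr^2+F(r)g_Y$ for $r\ge0$. Any compact connected Riemannian manifold with boundary embeds isometrically in some core, so the trapping is arbitrary.
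\end{ex}

\begin{thm}\label{t:wide}
For every $g\in\M$ there is $F_0$ such that the following holds for every metric $g_F$ as in Example \ref{ex:wide} with $F_\infty\ge F_0$. The Laplacian has no eigenvalues. For any $\chi\in C_c^\infty(X)$, the limits $\chi R(E\pm i0)\chi$ exist for all $E>0$, and there is $C$ such that
\begin{equation}\label{e:burq}
\|\chi R(E\pm i0)\chi\|_{L^2\to L^2}\le e^{C\sqrt E},\qquad E\ge1.
\end{equation}
Moreover, for any $s>0$ there is $C$ such that
\begin{equation}\label{e:log}
\|\chi\cos(t\sqrt{-\Delta})\chi\|_{H^s\to L^2}\le C(\log t)^{-s},\qquad t\ge2.
\end{equation}
\end{thm}

The exponential in \eqref{e:burq} cannot be improved in general. If $F$ has a nondegenerate local maximum, then separation of variables gives compactly supported quasimodes with exponentially small errors.

We deduce Theorem \ref{t:wide} from an estimate which holds on \emph{every} manifold with cylindrical ends. Fix a nonempty open set $U\subset\{r<0\}$, however small, and $m\in\mathbb N_0$. For $g\in\M$ and $E\ge1$, let
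\[
D(E):=\min\Big(1,\ \inf\big\{\|h\|_{C^m}+|E'-E|\ \big|\ E'\text{ is an eigenvalue of }-\Delta_{g+h}\big\}\Big),
\]
where $h$ ranges over the smooth symmetric two-tensors, compactly supported in $U$, such that $g+h$ is a metric.

\begin{thm}\label{t:main}
For any $g\in\M$, $U$, $m$, and $\chi\in C_c^\infty(X)$ there is $C>0$ such that, whenever $E\ge1$ and $D(E)>0$, the limits $\chi R(E\pm i0)\chi$ exist and
\begin{equation}\label{e:main}
\|\chi R(E\pm i0)\chi\|_{L^2\to L^2}\le e^{C\sqrt E}D(E)^{-3}.
\end{equation}
\end{thm}

Thus a qualitative property, the stable absence of eigenvalues, implies Burq's quantitative bound. Conversely, if that bound fails along a sequence of energies, then an arbitrarily small perturbation in any open set produces an exact embedded eigenvalue. As far as we know, no high energy bound on the real axis was previously available for cylindrical ends without a restriction on the trapping.

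Theorem \ref{t:main} leads to a dichotomy. Fix a continuous function $\varphi\colon[0,\infty)\to(0,\infty)$ tending to $0$ at infinity, and a real $\chi\in C_c^\infty(X)$ with $\chi\not\equiv0$. Call a metric \emph{$\varphi$-slow} if, for some $f\in C_c^\infty(X)$,
\begin{equation}\label{e:slow}
\limsup_{E\to\infty}\varphi(E)\|\chi R(E+i0)\chi\|=\infty\quad\text{and}\quad
\limsup_{t\to\infty}\frac{\|\chi\cos(t\sqrt{-\Delta})f\|_{L^2}}{\varphi(t)}=\infty.
\end{equation}
Here the first norm is taken to be infinite where the limit does not exist. Let $\M_U\subset\M$ consist of the metrics which agree with a given one outside $U$. This is a completely metrizable space. Let $\mathcal B$ be the open set of $g\in\M_U$ for which there is $E_0$ such that no metric in some neighborhood of $g$ in $\M_U$ has an eigenvalue above $E_0$.

\begin{cor}\label{c:dich}
Every metric in $\mathcal B$ obeys the bound in \eqref{e:burq} for large $E$. For every $\varphi$, the $\varphi$-slow metrics are residual in $\M_U\setminus\overline{\mathcal B}$.
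\end{cor}

The proof of Theorem \ref{t:wide} gives examples in which $\mathcal B\ne\varnothing$. In those, $U$ is separated from the cylinder by a widening part of the end. We do not obtain a geometric characterization of $\mathcal B$ in general.

\subsection{The number of embedded eigenvalues}

The picture is the opposite one when the perturbations may reach the cylinder. In the next two statements, $U$ is any open set with
\begin{equation}\label{e:collar}
(-a_0,0)\times Y\subset U\subset\{r<0\}\quad\text{for some }a_0>0.
\end{equation}
The largest choice of $U$ gives $\M_U=\M$.

\begin{thm}\label{t:count}
Assume \eqref{e:collar}. For each $n\in\{0,1,2,\dots,\infty\}$, the metrics whose Laplacian has exactly $n$ distinct eigenvalues are dense in $\M_U$.
\end{thm}

\begin{cor}\label{c:generic}
Assume \eqref{e:collar}, and fix $\varphi$. The following holds for a residual set of metrics in $\M_U$. The spectrum is purely absolutely continuous, $\chi R(E\pm i0)\chi$ is continuous in $E>0$, and $\|\chi\cos(t\sqrt{-\Delta})f\|_{L^2}\to0$ for all $f\in C_c^\infty(X)$, but the metric is $\varphi$-slow.
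\end{cor}

In particular, the polynomial resolvent bound assumed for the wave expansions of \cite{CD2} fails for a generic metric, and so does logarithmic decay.

In \cite[\S3.4]{CD1} the authors asked whether the number of eigenvalues can be finite and nonzero. In \cite{CD3} they found surfaces with a reflection symmetry for which it is. Those examples, like the ones in \cite{CZ,Pa} and the trapped modes of \cite{ELV}, come from an invariant subspace. Theorem \ref{t:count} uses no symmetry of the core or of the cross section. Its proof gives no lower bound on the growth of the eigenvalue counting function when $n=\infty$.

Individual embedded eigenvalues have been created or preserved without symmetry by tuning finitely many parameters: see Nazarov \cite{Na} and Cardone, Durante, and Nazarov \cite{CDN}. Agmon, Herbst, and Maad Sasane \cite{AHM} showed that an embedded eigenvalue persists on a manifold of perturbations of finite codimension, and Lemma \ref{l:keep} is a version of their result. The case $n=0$ of Theorem \ref{t:count} is the expected consequence of Fermi's golden rule, as in Colin de Verdi\`ere's theorem for cusps \cite{CdV}. What is new in our problem is that the number of conditions to be met grows like $E^{(d-1)/2}$, so that the golden rule must be made quantitative. We do this using propagation of smallness from sets of positive measure, due to Logunov and Malinnikova \cite{LM}.

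\subsection{Notation}

The constants $C$ and $c$ may change from line to line. Functions and tensors are real valued unless we say otherwise, and $|G|$ is the volume of $G$. We fix orthonormal eigenfunctions $\phi_j$ of $-\Delta_Y$, with eigenvalues $0=\sigma_0^2\le\sigma_1^2\le\cdots$ and with $\phi_0$ constant. The $\sigma_j^2$ are the \emph{thresholds}. The \emph{modes} of a function $v$ are $v_j(r):=\int_Yv(r,\cdot)\phi_j$, and the $j$th mode is \emph{open} at energy $E$ if $\sigma_j^2<E$. We write
\[
\kappa_j(E):=(\sigma_j^2-E)_+^{1/2},\qquad\omega_j(E):=(E-\sigma_j^2)_+^{1/2}.
\]
Translating $r$ enlarges the core, so in resolvent estimates we may assume $\supp\chi\subset X_0$. Note that $0$ is never an eigenvalue, since $X$ has infinite volume.

We prove Theorems \ref{t:wide} and \ref{t:main} and Corollary \ref{c:dich} in \S\ref{s:res}, after some preliminaries in \S\ref{s:pre}. We prove Theorem \ref{t:count} and Corollary \ref{c:generic} in \S\ref{s:keep} and \S\ref{s:create}.

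\section{Solutions at a fixed energy}\label{s:pre}

\subsection{Reduction to the core}\label{s:core}

Let $H:=H^1(X_0)$, and for $E>0$ define the bilinear forms
\begin{align*}
B(v,w)=B_{g,E}(v,w)&:=\int_{X_0}\big(\langle dv,dw\rangle-Evw\big)\,d\!\vol_g+\sum_j\kappa_jv_j(0)w_j(0),\\
B^+(v,w)&:=B(v,w)-i\sum_j\omega_jv_j(0)w_j(0),
\end{align*}
the second one on complex valued functions. We also regard them as operators $H\to H^*$. They have norm at most $C(1+E)$. They are Fredholm of index zero, because $B+E+1$ is coercive. They depend smoothly on $g\in C^0(X_0)$, and on $E$ away from the thresholds. Since $\kappa_j-i\omega_j=-i\sqrt{E-\sigma_j^2}$, for all energies we have
\begin{equation}\label{e:holder}
\|B^+_{g,E}-B^+_{g,E'}\|\le C\big(|E-E'|+|E-E'|^{1/2}\big),
\end{equation}
and likewise for $B$.

Let $\W(E)$ be the space of bounded solutions of $(\Delta+E)w=0$ on $X$. Let $\K(E)\subset\W(E)$ consist of those whose open modes vanish for $r\ge0$. If $E$ is not a threshold, then $\K(E)$ is the $L^2$ eigenspace. At a threshold it also contains the resonant states. Let
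\[
H_E:=\{v\in H\mid v_j(0)=0\text{ for all open modes}\}.
\]
Separation of variables shows that restriction to $X_0$ gives identifications
\[
\K(E)=\{u\in H_E\mid Bu=0\},\qquad\W(E)=\{w\in H\mid B(v,w)=0\text{ for all }v\in H_E\}.
\]
Thus $B\colon H_E\to H^*$ is Fredholm, with kernel $\K(E)$, and its range is the annihilator of $\W(E)$. We add a subscript $g$ to these spaces when the metric varies.

The identity
\begin{equation}\label{e:flux}
\im B^+(v,\bar v)=-\sum_j\omega_j|v_j(0)|^2
\end{equation}
shows that $\ker B^+$ is the complexification of $\K(E)$. The definition of $B^+$ extends to $\im z>0$, continuously up to the real axis, and for $f$ supported in $X_0$ the restriction of $R(z)f$ to $X_0$ solves $B_z^+v=f$. Hence, where $\K(E)=0$, the limit
\begin{equation}\label{e:lap}
\chi R(E+i0)\chi=\chi(B^+)^{-1}\chi
\end{equation}
exists and is continuous in $E$. The limit from below is its adjoint.

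Coercivity of $B+E+1$ and Rellich's theorem give the following compactness property.
\begin{equation}\label{e:compact}
\begin{gathered}
\text{If $g_n\to g$, $E_n\to E>0$, and $u_n\in\K_{g_n}(E_n)$ is bounded in $L^2(X_0)$,}\\
\text{then a subsequence of $u_n$ converges in $H$ to an element of $\K_g(E)$.}
\end{gathered}
\end{equation}

The variation of $B$ with respect to the metric is
\begin{equation}\label{e:stress}
\partial_s|_{s=0}B_{g+sh,E}(u,w)=-\int\langle h,T_E(u,w)\rangle,\qquad
T_E(u,w):=du\cdot dw-\tfrac12\big(\langle du,dw\rangle-Euw\big)g,
\end{equation}
where the dot is the symmetric tensor product. For real covectors $\xi,\xi'$ in dimension $k\ge2$, the traceless part of $\xi\cdot\xi'$ has squared norm
\begin{equation}\label{e:traceless}
\tfrac12|\xi|^2|\xi'|^2+\big(\tfrac12-\tfrac1k\big)\langle\xi,\xi'\rangle^2\ge\tfrac12|\xi|^2|\xi'|^2.
\end{equation}
The trace of $T_E(u,w)$ is $(1-\frac d2)\langle du,dw\rangle+\frac d2Euw$. Together these give the pointwise bound
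\begin{equation}\label{e:point}
|T_E(u,w)|\ge c_dE|uw|.
\end{equation}

\subsection{Propagation of smallness}

We use the following result \cite[Theorem 2.1]{LM}. Let $\operatorname{div}(A\nabla V)=0$ in a bounded domain $\Omega\subset\R^k$, with $A$ symmetric, uniformly elliptic, and Lipschitz. Let $G,K\subset\Omega$ be at positive distance from $\partial\Omega$, with $|G|>0$. Then
\begin{equation}\label{e:lm}
\sup_K|V|\le C\big(\sup_G|V|\big)^\gamma\big(\sup_\Omega|V|\big)^{1-\gamma},
\end{equation}
where $C>0$ and $\gamma\in(0,1)$ depend only on $\Omega$, on the ellipticity and Lipschitz constants, and on lower bounds for $|G|$ and the two distances. By a chain of charts, the same holds for harmonic functions on a connected relatively compact open subset of a Riemannian manifold.

\begin{lem}\label{l:small}
Let $\Omega$ be a connected relatively compact open subset of a Riemannian manifold, let $K\subset\Omega$ be compact, and let $c>0$. There are $C>0$ and $\gamma\in(0,1)$ such that, if $\lambda\ge0$, $v\in H^1(\Omega)$, $f=(\Delta+\lambda^2)v$, and $G\subset K$ has $|G|\ge c$, then
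\[
\|v\|_{L^2(K)}\le Ce^{C\lambda}\big(\|v\|_{L^2(G)}+\|f\|_{H^{-1}(\Omega)}\big)^\gamma\big(\|v\|_{L^2(\Omega)}+\|f\|_{H^{-1}(\Omega)}\big)^{1-\gamma}.
\]
The constants are uniform under $C^1$-small changes of the metric.
\end{lem}

\begin{proof}
As in \cite{LR}, we add a variable. On $\Omega\times(-2,2)_s$ the function $ve^{\lambda s}$ has Laplacian $fe^{\lambda s}$. Solving a Dirichlet problem, we write it as $V+V_1$, with $V$ harmonic and $\|V_1\|_{H^1}\le Ce^{C\lambda}\|f\|_{H^{-1}}$. By Chebyshev's inequality, $|V|\le c^{-1/2}\|V\|_{L^2(G\times(-1,1))}$ on a subset of $G\times(-1,1)$ of measure at least $c$. Apply \eqref{e:lm} to this subset and to $K\times[-1,1]$, in a slightly smaller domain. On that domain, $\sup|V|\le C\|V\|_{L^2(\Omega\times(-2,2))}$.
\end{proof}

We will pass from Lemma \ref{l:small} to lower bounds for products by the following observation. Suppose that $\|u\|_{L^2(G)}\ge A$ and $\|w\|_{L^2(G)}\ge A$ for all $G\subset K$ with $|G|\ge|K|/3$. Then each of $|u|$ and $|w|$ is less than $A|K|^{-1/2}$ on less than a third of $K$, and so
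\begin{equation}\label{e:third}
|uw|\ge A^2/|K|\quad\text{on at least a third of }K.
\end{equation}

\section{Exponential resolvent estimates}\label{s:res}

\subsection{From approximate to exact eigenfunctions}

The proof of Theorem \ref{t:main} rests on Proposition \ref{p:close} below, which turns a sufficiently accurate approximate eigenfunction into an exact one by changing the metric in $U$.

In this subsection $\lambda\ge1$ and $1/2\le E\le\lambda^2$. Fix a closed ball $K$ inside a coordinate ball $U_1\Subset U$. For $w\in H$, let $\theta(w)$ be the norm of $B(\cdot,w)$ in $H_E^*$. Let $e_j\in H$ be the product of $\phi_j$ and a fixed cutoff in $r$ which is $1$ near $0$ and $0$ near $-1$. Then
\begin{equation}\label{e:ext}
\Big\|\sum_{j\text{ open}}c_je_j\Big\|_H\le C\lambda\Big(\sum|c_j|^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{l:mass}
There is $C_0$ such that, if $\|w\|_H=1$ and $\theta(w)\le e^{-C_0\lambda}$, then $\|w\|_{L^2(G)}\ge e^{-C_0\lambda}$ for all $G\subset K$ with $|G|\ge|K|/3$.
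\end{lem}

\begin{proof}
Extend $w$ to $r\ge0$ as follows. An open mode is continued as the solution of $w_j''+\omega_j^2w_j=0$ with the given value $w_j(0)$ and with $w_j'(0):=B(e_j,w)$. Any other mode is continued as $w_j(0)e^{-\kappa_jr}$. By \eqref{e:ext}, $\|w\|_{L^2(X_2)}\le C\lambda^3$. For $\psi\in C_c^\infty(X)$, integration by parts on the end gives
\[
\int_X\big(\langle d\psi,dw\rangle-E\psi w\big)=B\Big(\psi-\sum_{j\text{ open}}\psi_j(0)e_j,\ w\Big).
\]
The first argument on the right is in $H_E$, so $\|(\Delta+E)w\|_{H^{-1}}\le C\lambda\theta(w)$. Caccioppoli's inequality gives
\[
1\le C\lambda\big(\|w\|_{L^2(X_1)}+\theta(w)\big).
\]
Now apply Lemma \ref{l:small} to the compact set $X_1$ in $\Omega=\{r<2\}$. This gives $1\le e^{C\lambda}(\|w\|_{L^2(G)}+\theta(w))^\gamma$, and we take $C_0=1+C/\gamma$.
\end{proof}

\begin{prop}\label{p:close}
For each $m$ there is $C$ with the following property. If $u\in H_E$, $\|u\|_H=1$, and $\|Bu\|_{H^*}\le e^{-C\lambda}$, then there is a smooth $h$, compactly supported in $U$, such that $g+h$ is a metric,
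\[
\|h\|_{C^m}\le e^{C\lambda}\|Bu\|_{H^*},\qquad\text{and}\qquad\K_{g+h}(E)\ne0.
\]
\end{prop}

\begin{proof}
We first show that the linearized problem can be solved at exponential cost. Let $\eta:=e^{-C_1\lambda}$, with $C_1\ge C_0$ to be chosen large. We may assume that $\theta(u)\le\eta$. Let $w\in H$ be a unit vector with $\theta(w)\le\eta$. By Lemma \ref{l:mass}, \eqref{e:third}, and \eqref{e:point},
\begin{equation}\label{e:tlow}
\|T_E(u,w)\|_{L^1(K)}\ge ce^{-2C_0\lambda}.
\end{equation}

To detect this lower bound with a smooth tensor, let $w^\sharp\in H_0^1(U_1)$ solve $\Delta w^\sharp=(\Delta+E)w$, and let $w^\flat:=w-w^\sharp$. Then $\|w^\sharp\|_{H^1}\le C\eta$. Also $\Delta w^\flat=-Ew$, so $w^\flat$ has norm at most $C\lambda^2$ in $H^2$ near $K$. Decompose $u$ in the same way, and let $T^\flat:=T_E(u^\flat,w^\flat)$. In a fixed neighborhood of $K$ we have
\[
\|T_E(u,w)-T^\flat\|_{L^1}\le C\lambda^2\eta,\qquad\|T^\flat\|_{W^{1,1}}\le C\lambda^6.
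\]
Let $h$ be the mollification at scale $\eta$, in the coordinates of $U_1$, of $1_KT^\flat/|T^\flat|$ (defined as $0$ where $T^\flat=0$). Then $\|h\|_{C^k}\le c_k\eta^{-k}$ for all $k$, with constants $c_k$ independent of $u$, $w$, and $\lambda$. Moving the mollifier onto $T^\flat$ and using \eqref{e:tlow}, we obtain
\begin{equation}\label{e:detect}
\int\langle h,T_E(u,w)\rangle\ge ce^{-2C_0\lambda}-C\lambda^6\eta\ge\eta,
\end{equation}
provided $C_1$ is large enough.

Let $\mathcal H$ be the Banach space of smooth symmetric two-tensors supported in a fixed compact neighborhood of $K$ in $U_1$, with norm $\sup_kc_k^{-1}\eta^k\|h\|_{C^k}$. Give $H_E\times\mathcal H$ the maximum norm, and define
\[
A\colon H_E\times\mathcal H\to H^*,\qquad A(v,h):=Bv-\int\langle h,T_E(u,\cdot)\rangle.
\]
For a unit vector $w\in H$, either $\theta(w)\ge\eta$ or \eqref{e:detect} holds. In both cases $\|A^*w\|\ge\eta$. Hence $A$ is onto, and each $f\in H^*$ has a preimage of norm at most $2\|f\|/\eta$.

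We finish with the iteration of Graves \cite{Gr}. By \eqref{e:stress},
\[
\Phi(v,h):=B_{g+h,E}(u+v)=Bu+A(v,h)+\mathcal N(v,h),
\]
where $\mathcal N(0)=0$ and $\mathcal N$ has Lipschitz constant at most $C\lambda^2t$ on the ball of small radius $t$. Let $x_0=0$, and let $x_{k+1}-x_k$ be a preimage as above of $-\Phi(x_k)$. Then $\Phi(x_{k+1})=\mathcal N(x_{k+1})-\mathcal N(x_k)$. If $\lambda^2\eta^{-2}\|Bu\|$ is small enough, it follows by induction that $\|\Phi(x_k)\|\le2^{-k}\|Bu\|$ and $\|x_k\|\le4\|Bu\|/\eta$. The limit $(v,h)$ satisfies $0\ne u+v\in\K_{g+h}(E)$ and $\|h\|_{C^m}\le4c_m\eta^{-m-1}\|Bu\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\lambda:=\sqrt E$. Suppose that $\varepsilon>0$, and that a complex valued $v$ satisfies $\|v\|_H=1$ and $\|B^+_{g,E}v\|_{H^*}\le\varepsilon$. We will show that
\begin{equation}\label{e:dle}
D(E)\le e^{C\lambda}\varepsilon^{1/3}.
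\end{equation}
Since $D\le1$, we may assume $\varepsilon\le e^{-C'\lambda}$, with $C'$ as large as we like.

Choose $E'\in(E-2\varepsilon^{2/3},E-\varepsilon^{2/3})$ which is not a threshold. If the $j$th mode is open at $E'$, then $\omega_j(E)\ge\varepsilon^{1/3}$. By \eqref{e:flux}, the sum of $|v_j(0)|^2$ over these modes is at most $\varepsilon^{2/3}$. Subtract the corresponding sum $\sum v_j(0)e_j$ from $v$, take the real or imaginary part, and normalize. By \eqref{e:ext} and \eqref{e:holder}, this gives a unit vector $u\in H_{E'}$ with $\|B_{g,E'}u\|\le C\lambda^3\varepsilon^{1/3}$. Proposition \ref{p:close} now gives \eqref{e:dle}, because $\K_{g+h}(E')$ consists of $L^2$ eigenfunctions.

Thus, if $D(E)>0$, then $B^+$ is injective, hence invertible, and
\begin{equation}\label{e:binv}
\|(B^+)^{-1}\|_{H^*\to H}\le e^{C\sqrt E}D(E)^{-3}.
\end{equation}
With \eqref{e:lap}, this proves \eqref{e:main}.
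\end{proof}

\subsection{Wide ends}

\begin{proof}[Proof of Theorem \ref{t:wide}]
We show that, if $F_\infty$ is large, then $\K(E)=0$ for all $E>0$, not only for $g_F$ but for every metric obtained from it by a $C^1$-small perturbation supported in $\{r<0\}$. The constants below are uniform over these perturbations and independent of $F$.

Suppose that $u\in\K(E)$ and $\|u\|_{L^2(X_0)}=1$, and put $\lambda:=\sqrt E$ and $p:=F^{(d-1)/2}$. For $r\ge0$ the modes solve
\[
(pu_j')'=p\big(\sigma_j^2/F-E\big)u_j.
\]
Those with $\sigma_j^2<EF_\infty$ are open, so they vanish identically. For the others, $\sigma_j^2/F-E\ge0$, so $pu_ju_j'$ is nondecreasing. It tends to $0$ at infinity, and hence $u_ju_j'\le0$ for all $r\ge0$.

Green's formula now gives $\int_{X_0}|du|^2\le E$. Since $u_0=0$, Poincar\'e's inequality gives $E\ge c>0$, and the trace theorem gives $\|u(0,\cdot)\|_{L^2(Y)}\le C\lambda$.

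On $[0,1]$, a nonzero mode solves $u_j''=\kappa^2u_j$ with $\kappa\ge\lambda\sqrt{F_\infty-1}$. It is a combination of $\cosh\kappa(1-r)$ and $\sinh\kappa(1-r)$ with coefficients of the same sign. Hence $|u_j(r)|\le2e^{-\kappa r}|u_j(0)|$ there. Apply Lemma \ref{l:small} with $\Omega=\{r<1\}$, $K=X_{3/4}$, and $G=\{1/2\le r\le3/4\}$. Since $\lambda$ is bounded below, we obtain
\[
1\le\exp\big(C\lambda-\tfrac12\gamma\lambda\sqrt{F_\infty-1}\big),
\]
which is false for large $F_\infty$.

Consequently, for the manifold $(X,g_F)$, with $U=\{r<0\}$ and $m=1$, we have $D(E)\ge c>0$ for all $E\ge1$. Theorem \ref{t:main} gives \eqref{e:burq}.

The decay \eqref{e:log} follows by splitting frequencies, as in \cite{Bu}. The function $\lambda\chi R(\lambda^2)\chi$ continues holomorphically from $\im\lambda>0$ to a neighborhood of $\lambda=0$, because $0$ is not an eigenvalue; see \cite[Chapter 6]{Me} or \cite[\S2]{CD2}. By this fact, \eqref{e:holder}, and \eqref{e:binv}, the function $\lambda\chi R(\lambda^2+i0)\chi$ has $C^{1/2}$ norm at most $e^{C\Lambda}$ on $[0,2\Lambda]$, for $\Lambda\ge1$. Take $\psi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Stone's formula gives
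\[
\big\|\chi\cos(t\sqrt{-\Delta})\psi(\sqrt{-\Delta}/\Lambda)\chi\big\|_{L^2\to L^2}\le e^{C\Lambda}t^{-1/2}.
\]
The term with $1-\psi$ has norm at most $C\Lambda^{-s}$ from $H^s$ to $L^2$. For large $t$, take $\Lambda$ to be a small multiple of $\log t$.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Corollary \ref{c:dich}]
If $g\in\mathcal B$, then for a suitable $m$ the function $D(E)$ is bounded below for large $E$, and Theorem \ref{t:main} applies.

Let $\mathcal O:=\M_U\setminus\overline{\mathcal B}$. By the definition of $\mathcal B$, for each $k\in\mathbb N$ the metrics having an eigenvalue above $k$ are dense in $\mathcal O$. Let $\mathcal G_k$ be the set of $g\in\mathcal O$ with the following two properties.
\begin{enumerate}
\item There are $f\in C_c^\infty(X)$ and a bounded open interval $J\subset(k,\infty)$ such that
\[
(\inf\nolimits_J\varphi)\,\|1_J(-\Delta)\chi f\|_{L^2}^2>k|J|\,\|f\|_{L^2}^2.
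\]
\item There are $t>k$ and a smooth $f$, supported in $\supp\chi$, such that
\[
\|\chi\cos(t\sqrt{-\Delta})f\|_{L^2}>k\varphi(t)\|f\|_{C^k}.
\]
\end{enumerate}
The set $\mathcal G_k$ is open, because spectral measures depend weakly continuously on the metric, and waves at a fixed time depend continuously on it.

Suppose $g\in\mathcal O$ has an eigenfunction $u$ with eigenvalue above $k$. By unique continuation $\chi u\ne0$, so the spectral measure of $\chi^2u$ has an atom at this eigenvalue. Then (1) holds with $f=\chi u$ and $J$ short. Also (2) holds with $f=\chi^2u$, since the cosine transform of a finite positive measure on $[0,\infty)$ with an atom does not tend to zero. Hence $\mathcal G_k$ is dense.

Let $g\in\bigcap_k\mathcal G_k$. If $\chi R(E+i0)\chi$ exists and is bounded by $A$ on $J$, then the spectral measure of $\chi f$ is absolutely continuous on $J$, with density at most $A\|f\|^2/\pi$. So (1) implies the first half of \eqref{e:slow}. By (2), the operators $\varphi(t)^{-1}\chi\cos(t\sqrt{-\Delta})$ are not equicontinuous on the Fr\'echet space of smooth functions supported in $\supp\chi$. The Banach--Steinhaus theorem gives the second half.
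\end{proof}

\section{Keeping and removing eigenvalues}\label{s:keep}

For the rest of the paper we assume \eqref{e:collar}. Let $\M^\flat$ be the set of $g\in\M_U$ which equal $dr^2+g_Y$ for $r\ge-a$, for some $a\in(0,a_0)$ depending on $g$. It is dense in $\M_U$, because $g-(dr^2+g_Y)$ vanishes to infinite order at $r=0$ for every $g\in\M$. By a \emph{slab} for $g\in\M^\flat$ we mean a set $Z=J\times Y$, where $J\subset(-a,0)$ is a compact interval with nonempty interior. We write $C_c^\infty(Z)$ for the smooth symmetric two-tensors supported in $Z$.

\subsection{Independence of the obstructions}

For $E>0$, let
\[
\Gamma(E):=\{\kappa_j(E)+\kappa_l(E)\mid\sigma_j^2>E,\ l\ge0\}.
\]
Call a finite, possibly empty, set $\E=\{E_1,\dots,E_n\}\subset(0,\infty)$ \emph{admissible} if it contains no thresholds and the sets $\Gamma(E_i)$ are pairwise disjoint. If $\E$ is admissible, then so is $\E\cup\{E\}$ for all but countably many $E$. This is because each function $\kappa_j+\kappa_l$ is strictly decreasing on $(0,\sigma_j^2)$.

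In this section $g\in\M^\flat$, and $\E$ is an admissible set of eigenvalues of $-\Delta_g$, with chosen eigenfunctions $u_1,\dots,u_n$. Fix a connected component $Y_1$ of $Y$.

\begin{lem}\label{l:indep}
Let $Z$ be a slab, let $w_i\in\W(E_i)$, and let $S:=\sum_iT_{E_i}(u_i,w_i)$.
\begin{enumerate}
\item If $S=0$ on $Z$, then all the $w_i$ are zero.
\item Let $E\in(0,\infty)\setminus\E$ and $0\ne u\in\K(E)$. Let $w\in\W(E)$ be such that $\int_{Y_1}w(r,\cdot)$ is not identically zero for $r\ge0$. Then $T_E(u,w)\ne S$ on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
On $(-a,\infty)\times Y_1$, a bounded solution at energy $E$ is a series $\sum_\mu e^{\mu r}\psi_\mu(y)$, where $\mu$ is nonpositive or purely imaginary, and $-\Delta_Y\psi_\mu=(E+\mu^2)\psi_\mu$. For elements of $\K(E)$ only real exponents occur. The components of the tensors in the lemma are therefore also exponential series. They are analytic in $r$, and have finitely many exponents in each right half plane. A linear relation on $Z$ thus holds for all $r>-a$. Letting $r\to\infty$, we see that it holds for the coefficients of each exponent separately.

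The exponents of $T_{E_i}(u_i,w_i)$ have real parts in $-\Gamma(E_i)$, and these sets are disjoint. So in (1), each $T_{E_i}(u_i,w_i)$ vanishes on $(-a,\infty)\times Y_1$. Then $w_i=0$, by \eqref{e:point} and unique continuation.

For (2), suppose that $T_E(u,w)=S$ on $Z$, and put $\omega:=\sqrt E$. By unique continuation, the series for $u$ has a nonzero term $e^{-\kappa r}\phi$, and $\phi$ is nonconstant. By assumption, the series for $w$ has a term $ce^{i\omega r}$ with $c$ a nonzero constant.

Compare the coefficients of $e^{(-\kappa+i\omega)r}$. In $T_E(u,w)$ only these two terms contribute. In $S$ at most one index $i$ contributes, through a term $e^{-\kappa r}\tilde\phi$ of $u_i$ and a term $e^{i\omega r}\psi$ of $w_i$. The components which mix $r$ and $y$ give
\begin{equation}\label{e:mixed}
ic\omega\,d\phi=-\kappa\tilde\phi\,d\psi+i\omega\psi\,d\tilde\phi.
\end{equation}
The left side is nonzero. So such an index exists, and $\tilde\phi$ and $\psi$ are nonzero eigenfunctions on $Y_1$. Their eigenvalues are $E_i+\kappa^2$ and $E_i-E\ne0$, so both are nonconstant, and $\tilde\phi$ is real.

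If $d\ge3$, the components tangent to $Y$ show that $d\tilde\phi\cdot d\psi$ is a multiple of $g_Y$ at each point. Applying \eqref{e:traceless} to its real and imaginary parts gives $|d\tilde\phi||d\psi|=0$. Since $d\tilde\phi\ne0$ on a dense set, $\psi$ is constant, a contradiction.

If $d=2$, then $Y_1$ is a circle. The function $\tilde\phi$ contains both frequencies $\pm k$, and $\psi$ contains at least one of the frequencies $\pm l$, where $k=\sqrt{E_i+\kappa^2}>l=\sqrt{E_i-E}>0$. The four numbers $\pm k\pm l$ are distinct. In \eqref{e:mixed}, each product of Fourier coefficients is multiplied by a factor $\pm\omega k\pm i\kappa l\ne0$. So the right side contains frequencies of absolute values $k+l$ and $k-l$, while the left side has only one absolute value. This is again a contradiction.
\end{proof}

\begin{lem}\label{l:keep}
There is a smooth map $\Psi$ from a $C^0$-neighborhood of $g$ to $\bigoplus_i\W(E_i)^*$ with the following properties.
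\begin{enumerate}
\item We have $\Psi(g)=0$, and $d\Psi_g(h)=\big(-\int\langle h,T_{E_i}(u_i,\cdot)\rangle\big)_i$.
\item If $g'\in\M$ and $\Psi(g')=0$, then all elements of $\E$ are eigenvalues of $-\Delta_{g'}$.
\item For each slab $Z$ there is a smooth map $k_Z$, from a $C^0$-neighborhood of $g$ to a finite dimensional subspace of $C_c^\infty(Z)$, such that $\Psi(g'+k_Z(g'))=0$. It satisfies $k_Z(g')=0$ if $\Psi(g')=0$, and $dk_Z(h)=0$ at $g$ if $d\Psi_g(h)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lyapunov--Schmidt reduction. Let $\Pi_i$ be a projection of $H^*$ onto $B_{g,E_i}H_{E_i}$, which is the annihilator of $\W(E_i)$. By the implicit function theorem, there is a unique small $v_i(g')$, in a fixed complement of $\K(E_i)$ in $H_{E_i}$, such that $\Pi_iB_{g',E_i}(u_i+v_i(g'))=0$. Let the $i$th component of $\Psi(g')$ be the restriction of $B_{g',E_i}(u_i+v_i(g'))$ to $\W(E_i)$. Then (1) follows from \eqref{e:stress}. If $\Psi(g')=0$, then $B_{g',E_i}(u_i+v_i(g'))$ is in both the range and the kernel of $\Pi_i$, so it is zero. This gives (2).

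By Lemma \ref{l:indep}(1), $d\Psi_g$ is onto when restricted to $C_c^\infty(Z)$. Choose a subspace on which it is bijective, and apply the implicit function theorem again to get (3).
\end{proof}

\subsection{Removing the other eigenvalues}

\begin{prop}\label{p:remove}
Let $I\subset(0,\infty)\setminus\E$ be either a compact interval containing no threshold, or a single threshold. Every neighborhood of $g$ contains a metric $g'\in\M^\flat$ which has all elements of $\E$ as eigenvalues and has $\K_{g'}(E)=0$ for all $E\in I$.
\end{prop}

\begin{proof}
Let $M(g'):=\sum_{E\in I}\dim\K_{g'}(E)$. If $I$ is an interval, use the inner product of $L^2(X)$ on these spaces. They are then mutually orthogonal, and the convergence in \eqref{e:compact} also holds in $L^2(X)$, because the nonzero $\kappa_j$ are bounded below on $I$. If $I$ is a threshold, use the inner product of $L^2(X_0)$. In both cases \eqref{e:compact} shows that $M$ is finite.

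Take the neighborhood to be open. Replace $g$ by a metric which minimizes $M$ among those in the neighborhood which lie in $\M^\flat$ and have $\E$ among their eigenvalues. Suppose that $M(g)>0$, and take $E\in I$ and $0\ne u\in\K(E)$.

We first construct $w$ as in Lemma \ref{l:indep}(2). The functional $v\mapsto\int_{Y_1}v(0,\cdot)$ vanishes on $\ker B^+$, so it equals $B^+\tilde w$ for some complex $\tilde w$. The real and imaginary parts of $\tilde w$ are in $\W(E)$, and
\[
(\partial_r-i\sqrt E)\int_{Y_1}\tilde w(r,\cdot)\Big|_{r=0}=|Y_1|\ne0.
\]
So one of these two parts can be taken as $w$. If $I$ is an interval, then $\partial_EB$ is negative definite on $\K(E)$. In that case we add an element of $\K(E)$ to $w$, so that $\partial_EB(\cdot,w)=0$ on $\K(E)$.

Fix a slab $Z$. By Lemma \ref{l:indep}(2) and linear algebra, there is $h\in C_c^\infty(Z)$ with
\begin{equation}\label{e:fermi}
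d\Psi_g(h)=0,\qquad\int\langle h,T_E(u,w)\rangle\ne0.
\end{equation}
The metrics $g_s:=g+sh+k_Z(g+sh)=g+sh+O(s^2)$ keep the eigenvalues $\E$, so $M(g_s)\ge M(g)$ for small $s$. Apply \eqref{e:compact} to orthonormal families of $M(g)$ solutions for $g_s$. Along a sequence $s\to0$, we find that $\K_g(E)$ has a basis consisting of limits $\tilde u=\lim u_s$, where $u_s\in\K_{g_s}(E_s)$, $E_s\in I$, and $E_s\to E$.

For any $w'\in\W_g(E)$, both $B_{g_s,E_s}(u_s,w')$ and $B_{g,E}(u_s,w')$ vanish. Subtracting gives
\[
0=-s\int\langle h,T_E(\tilde u,w')\rangle+(E_s-E)\,\partial_EB(\tilde u,w')+o(|s|+|E_s-E|),
\]
where the terms involving $E_s-E$ are absent if $I$ is a threshold. Taking $w'=\tilde u$ gives $E_s-E=O(s)$. Taking $w'=w$ then gives $\int\langle h,T_E(\tilde u,w)\rangle=0$. This holds for a basis of $\K_g(E)$, which contradicts \eqref{e:fermi}.
\end{proof}

\section{Creating eigenvalues}\label{s:create}

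\begin{prop}\label{p:create}
Let $g\in\M^\flat$, and let $\E$ be an admissible set of eigenvalues of $-\Delta_g$. For every neighborhood of $g$ there are arbitrarily large numbers $E'$ with the following property. The set $\E\cup\{E'\}$ is admissible, and it consists of eigenvalues of some $g'\in\M^\flat$ in the neighborhood.
\end{prop}

\subsection{Outline of proof}

We put a low, flat-topped bulge into the product region. It traps modes, whose exponentially small tails are scattered by the core into open modes. We cancel this leakage by changing the metric on the top of the bulge.

Proposition \ref{p:close} does not suffice for this, because the tails of a low bulge decay too slowly to pay its cost $e^{C\lambda}$. Instead we tune the bulge so that it traps many modes at exactly the same energy (\S\ref{s:tune}). Their sum is large somewhere in every ball of a small radius $\rho$, and this reduces the cost to $e^{C\rho\lambda}$ (\S\ref{s:linear}). The old eigenvalues are preserved using Lemma \ref{l:keep}.

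Let $x:=r+a/2$ and $L:=a/10$, and define the slabs
\[
Z_-:=\{-3L\le x\le-2L\},\qquad Z_+:=\{L\le x\le2L\}.
\]
We will use a length $\ell\le L/2$, a small height $\epsilon>0$, and a large energy $E$, chosen in this order. Put
\[
\lambda:=\sqrt E,\quad\nu:=\sqrt\epsilon\,\lambda,\quad\rho:=\sqrt\epsilon\,\ell,\quad\delta:=e^{-\nu L/4},\quad Z:=\{|x|\le2\rho\}.
\]
We write $A\lesssim A'$ to mean
\[
A\le C'e^{C\nu\ell}A',
\]
where $C$ \emph{depends only on $d$}, and $C'$ is independent of $E$. This absorbs powers of $\lambda$, and also factors $e^{C\rho\lambda}$, since $\rho\lambda=\nu\ell$. Only finitely many such constants $C$ occur. We may therefore fix $\ell/L$ so small, depending only on $d$, that all the implied factors are $O(\delta^{-1/4})$.

\subsection{The model operator}\label{s:tune}

Let $\alpha$ be smooth, with $1\le\alpha\le1+\epsilon$, with $\alpha=1$ for $|x|\ge\ell$, and with $\alpha=1+\epsilon$ for $|x|\le\ell/2$. For the metric $\alpha^{d-1}dx^2+\alpha g_Y$ on $\R\times Y$ we have
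\begin{equation}\label{e:ode}
(\Delta+E)(b\phi_j)=\alpha^{1-d}(b''+Q_jb)\phi_j,\qquad Q_j:=\alpha^{d-2}(E\alpha-\sigma_j^2).
\end{equation}
We take $\epsilon$ so small that $\alpha^{d-1}\le2$ and $4\rho<\ell$. Below $\alpha$ stays in a bounded subset of $C^\infty$.

We need two facts about \eqref{e:ode}. They remain true if $E$ is replaced in $Q_j$ by any $E'\in[E,E+\delta]$.

\smallskip
(A) \emph{If $\sigma_j^2\le(1+2\epsilon)E$, then the transfer matrices of $b''+Q_jb=0$ between points of $[-\ell,\ell]$ have norm $\lesssim1$.} Indeed, $Q_j\ge-4\nu^2$ and $|Q_j'|\le C'\nu^2$. So the quantity $q:=(b')^2+(Q_j+5\nu^2)b^2$ obeys $|q'|\le(C'+5\nu)q$.

\smallskip
(B) \emph{If $\sigma_j^2>(1+2\epsilon)E$, then $b''+Q_jb=f$ has a solution on $\R$ with $\|b''\|+\sigma_j\|b'\|+\sigma_j^2\|b\|\le C'\|f\|$, all norms being those of $L^2(\R)$.} Indeed, for large $E$ the function $-Q_j$ is comparable to $\sigma_j^2$, with constants depending on $\epsilon$.

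\smallskip
We now choose $\alpha$. Let $\alpha_0:=1+\epsilon\beta$, where $\beta\in C_c^\infty((-\ell,\ell);[0,1])$ is $1$ on $[-\ell/2,\ell/2]$. Cover $Y$ by balls $B(y_i,\rho)$, $1\le i\le N$. Choose disjoint closed intervals $I_1<\dots<I_N$ in $(1+\epsilon/3,1+\epsilon)$, with nonempty interiors, and put $I_{N+1}:=\{1+\epsilon\}$.

The local Weyl law \cite{Ho} says that $\sum_{\sigma_j^2\le E}\phi_j(y)^2\sim c_dE^{(d-1)/2}$, uniformly in $y$. Hence, for large $E$, there are indices $m_i$ such that
\begin{equation}\label{e:weyl}
\sigma_{m_i}^2/E\in I_i,\qquad\int_{B(y_i,\rho)}\phi_{m_i}^2\ge c>0.
\end{equation}
We restrict $E$ to a sequence tending to infinity along which each $\sigma_{m_i}^2/E$ has a limit $s_i\in I_i$. Choose nonzero smooth functions $\beta_l\ge0$, compactly supported in the set where $\alpha_0$ lies strictly between $I_l$ and $I_{l+1}$. For $t\in\R^N$ small, put $\alpha:=\alpha_0+\sum_lt_l\beta_l$.

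\begin{lem}\label{l:tune}
Let $t_0>0$ be small. For all large $E$ in the sequence there is $t$, with $|t|\le t_0$, such that each of the $N$ equations $b''+Q_{m_i}b=0$ has a nonzero solution $b_i\in L^2(\R)$.
\end{lem}

\begin{proof}
Consider the solution which decays as $x\to-\infty$. Let $\vartheta_i(t)$ be its continuous Pr\"ufer angle at $x=\ell$, defined by $\tan\vartheta=b/b'$ and started in $(0,\pi/2)$ at $x=-\ell$. It is continuous in $t$. The solution is in $L^2$ exactly when $\vartheta_i(t)\in\vartheta_i^*+\pi\mathbb Z$, for a number $\vartheta_i^*$ independent of $t$.

Up to a bounded error, $\vartheta_i(t)/\pi$ is the number of zeros of the solution in $[-\ell,\ell]$. Cut this interval into many equal pieces, and apply Sturm's comparison theorem on each. This shows that, uniformly in $t$,
\[
\lambda^{-1}\vartheta_i(t)\to S_i(t):=\int\alpha^{(d-2)/2}(\alpha-s_i)_+^{1/2}\,dx.
\]
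The supports of the $\beta_l$ avoid the points where $\alpha_0=s_i$, so $S$ is smooth near $t=0$. Moreover $\partial_{t_l}S_i(0)$ is zero for $l<i$ and positive for $l\ge i$. Hence $S$ is a local diffeomorphism.

Choose $\tau_i\in\vartheta_i^*+\pi\mathbb Z$ within $\pi$ of $\lambda S_i(0)$. The continuous maps $t\mapsto\lambda^{-1}(\vartheta(t)-\tau)$ converge uniformly to $S(t)-S(0)$. By Brouwer's degree theory, for large $E$ they have a zero with $|t|\le t_0$.
\end{proof}

Fix this $\alpha$. Let $g_\alpha$ be $g$ with the model metric inserted on $|x|\le\ell$, and let
\[
g_*:=g_\alpha+k_{Z_-}(g_\alpha).
\]
Then $\Psi(g_*)=0$, and $g_*$ agrees with the model metric for $x\ge-2L$. By choosing first $\epsilon$ and then $t_0$ small, we make $g_*$ as close to $g$ in $C^\infty$ as we like, uniformly in $E$.

The Dirichlet Laplacian of $g_*$ on the compact manifold $\{x\le2\rho\}$, which includes the rest of the core, has $O(\lambda^d)$ eigenvalues below $2E$. So we can choose $E'\in(E,E+\delta)$ at distance at least $c\delta\lambda^{-d}$ from all its eigenvalues, and such that $\E\cup\{E'\}$ is admissible. Let $P:=\Delta_{g_*}+E'$, and let $P_\alpha$ be the corresponding operator on the model cylinder. The Dirichlet inverse $R_-$ of $P$ on $\{x\le2\rho\}$ obeys $\|R_-\|_{L^2\to H^2}\lesssim\delta^{-1}$.

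To transfer functions from the model cylinder to $X$, fix smooth cutoffs $\zeta(x)$ and $\theta(x)$. We take $\zeta=0$ near $x\le-2L$ and $\zeta=1$ near $x\ge-L$, and we take $\theta=1$ for $x\le-\rho$ and $\theta=0$ for $x\ge\rho$. For $v\in H^2(\R\times Y)$ with $P_\alpha v$ supported in $x\ge-L$, put
\[
Jv:=\zeta v-\theta R_-[P,\zeta]v\in H^2(X).
\]
Then $Jv=v$ on $Z_+$. The function $PJv-P_\alpha v=-[P,\theta]R_-[P,\zeta]v$ is supported in $Z$, and
\begin{equation}\label{e:transfer}
\|PJv-P_\alpha v\|_{L^2}+\|Jv-v\|_{H^2(Z)}\lesssim\delta^{-1}\|v\|_{H^1(\{x\le-L\})}.
\end{equation}

Normalize $b_i$ so that it equals $\cos(\xi_ix+c_i)$ for $|x|\le\ell/2$. The ratios $\xi_i/\lambda$ have distinct positive limits. Let $b_i^\pm$ solve the equation for $b_i$ with $E'$ in place of $E$, decay as $x\to\pm\infty$, and agree with $b_i$ at $x=\pm\ell$. By (A) and Duhamel's formula, $\|b_i^\pm-b_i\|_{C^2([-\ell,\ell])}\lesssim\delta$. Put
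\[
u^\pm:=\sum_ib_i^\pm\phi_{m_i},\qquad u_*:=J\big(\theta u^-+(1-\theta)u^+\big).
\]
Since $\kappa_{m_i}(E')\ge\nu/2$, the $H^2$ norm of $u^\pm$ on $\{\pm x\ge L\}$ is $\lesssim\delta^2$. By \eqref{e:transfer}, $Pu_*$ is supported in $Z$, and
\begin{equation}\label{e:quasi}
\|Pu_*\|_{L^2}+\|u_*-u^+\|_{H^2(Z)}\lesssim\delta,\qquad\|u_*\|_{H^2(Z_+)}\lesssim\delta^2.
\end{equation}

Finally, let $K_i:=\{|x|\le\rho\}\times\overline{B(y_i,\rho)}$. As $E\to\infty$, the integral $\int_{-\rho}^\rho b_ib_l\,dx$ tends to $\rho$ if $i=l$, and to $0$ otherwise. So \eqref{e:weyl} gives
\begin{equation}\label{e:spread}
\|u^+\|_{L^2(K_i)}\ge c>0\ \text{ for all }i,\qquad\|u^+\|_{L^2(Z)}\le C'.
\end{equation}

\subsection{The linearized problem}\label{s:linear}

Let $\mathcal V$ be the finite dimensional space spanned by the solutions $b(x)\phi_j$ of $Pw=0$ on $Z$ with $\sigma_j\le2\lambda$. On $Z$, the equations for these modes have constant coefficients, with $|Q_j|\le C\lambda^2$. Hence their transfer matrices have norm $\lesssim1$. In particular, for $w\in\mathcal V$ and each $k$,
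\begin{equation}\label{e:band}
\|w\|_{C^k(Z)}\lesssim\|w\|_{L^2(\{|x|\le\rho\})},
\end{equation}
where only the factor $C'$ depends on $k$. Note that $u^+\in\mathcal V$.

\begin{lem}\label{l:gram}
For all $w\in\mathcal V$ we have $\|w\|_{L^2(Z)}\lesssim\|T_{E'}(u^+,w)\|_{L^2(\{|x|\le\rho\})}$.
\end{lem}

\begin{proof}
Let $\|w\|_{L^2(Z)}=1$. By \eqref{e:band}, $1\lesssim\|w\|_{L^2(K_i)}$ for some $i$. Apply Lemma \ref{l:small} to $K_i$ inside $\{|x|<2\rho\}\times B(y_i,2\rho)$, after dilating by $1/\rho$. The frequency becomes $\rho\sqrt{E'}$. For small $\epsilon$, the dilated metric is $C^1$-close to the Euclidean one when $Y$ is given normal coordinates. So the constants $C$ and $\gamma$ of that lemma depend only on $d$. We get $1\lesssim\|w\|_{L^2(G)}$ for all $G\subset K_i$ with $|G|\ge|K_i|/3$. By \eqref{e:spread}, the same holds for $u^+$. Now use \eqref{e:third} and \eqref{e:point}.
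\end{proof}

For a metric $g'$ near $g_*$, let
\[
P_{g'}:=\frac{d\!\vol_{g'}}{d\!\vol_{g_*}}(\Delta_{g'}+E'),\qquad\dot P_h:=\partial_s|_{s=0}P_{g_*+sh}.
\]
By \eqref{e:stress}, for $h\in C_c^\infty(Z)$ we have $\int(\dot P_hu^+)w=\int\langle h,T_{E'}(u^+,w)\rangle$.

\begin{lem}\label{l:linear}
For $f\in L^2(Z\cup Z_+)$ there are $v\in H^2(X)$, $h\in C_c^\infty(Z)$, and $e\in L^2(Z)$, depending linearly on $f$, such that
\[
Pv+\dot P_hu^+=f+e
\]
and, for each $k$,
\[
\|v\|_{H^2(Z\cup Z_+)}+\|h\|_{C^k}\lesssim\|f\|_{L^2},\qquad\|e\|_{L^2}\lesssim\delta\|f\|_{L^2}.
\]
\end{lem}

\begin{proof}
Suppose first that $f$ is supported in $Z_+$. We solve $P_\alpha v_+=f$ on $x\ge-\ell$, one mode at a time. If $\sigma_j^2>(1+2\epsilon)E$, we use (B). For the other modes, we first solve on $x\ge\ell$, where the coefficients are constant. If $\sigma_j^2<E'$, we take the solution which vanishes for $x\ge2L$. If $\sigma_j^2>E'$, we take the $L^2$ solution which vanishes at $x=\ell$. The two Green's functions are
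\[
1_{x<x'}\frac{\sin\omega_j(x'-x)}{\omega_j}\qquad\text{and}\qquad-e^{-\kappa_j(\max(x,x')-\ell)}\,\frac{\sinh\kappa_j(\min(x,x')-\ell)}{\kappa_j}.
\]
They and their first derivatives are bounded on $[\ell,2L]^2$, uniformly in $j$ and $E'$. We then continue these modes to $[-\ell,\ell]$ using (A).

The result is in $H^2(\{x\ge-\ell\})$, and its $H^2$ norm on $\{-\ell\le x\le2L\}$ is $\lesssim\|f\|$. We have $P((1-\theta)v_+)=f-[P,\theta]v_+$, and the last term is supported in $Z$. This reduces the lemma to the case where $f$ is supported in $Z$.

In that case, fix $\psi\in C_c^\infty((-2\rho,2\rho))$ equal to $1$ on $[-\rho,\rho]$. Following the Hilbert uniqueness method \cite{Li}, we take $h:=\psi(x)^2T_{E'}(u^+,w)$, where $w\in\mathcal V$ is determined by
\[
\int\psi^2\big\langle T_{E'}(u^+,w),T_{E'}(u^+,w')\big\rangle=\int fw'\qquad\text{for all }w'\in\mathcal V.
\]
By Lemma \ref{l:gram}, this has a unique solution, and $\|w\|_{L^2(Z)}\lesssim\|f\|$. By \eqref{e:band}, $\|h\|_{C^k}\lesssim\|f\|$.

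The function $\tilde f:=f-\dot P_hu^+$ is supported in $Z$, is orthogonal to $\mathcal V$, and has norm $\lesssim\|f\|$. Solve $P_\alpha\tilde v=\tilde f$ on $\R\times Y$ as follows. For $\sigma_j\le2\lambda$, take the mode which vanishes for $x\le-2\rho$. By orthogonality it also vanishes for $x\ge2\rho$. For $\sigma_j>2\lambda$, use (B). Then $\|\tilde v\|_{H^2}\lesssim\|f\|$.

On $x\le-\ell$, the function $\tilde v$ is a sum of terms $c_je^{\kappa_jx}\phi_j$ with $\kappa_j\ge\lambda$. Hence
\[
\|\tilde v\|_{H^1(\{x\le-L\})}\le e^{-\lambda(L-\ell)}\|\tilde v\|_{H^1}\lesssim\delta^2\|f\|.
\]
Take $v:=J\tilde v$ and apply \eqref{e:transfer}.
\end{proof}

\subsection{Proofs of Proposition \ref{p:create}, Theorem \ref{t:count}, and Corollary \ref{c:generic}}

\begin{proof}[Proof of Proposition \ref{p:create}]
Let $f\in L^2(Z\cup Z_+)$, with $\|f\|\le\delta^{1/2}$, and let $v$, $h$, and $e$ be as in Lemma \ref{l:linear}. Put
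\[
k:=k_{Z_+}(g_*+h),\qquad g':=g_*+h+k.
\]
By Lemma \ref{l:keep}, $g'$ has all elements of $\E$ as eigenvalues. Since $\Psi(g_*)=0$, the tensor $k$ vanishes when $h=0$. It is a Lipschitz function of $h\in C^0$, with values in a fixed finite dimensional space, uniformly in $E$.

We have $P_{g'}(u_*+v)=Pu_*+f+\mathcal N(f)$, where
\[
\begin{split}
\mathcal N(f):=e&+(P_{g_*+h}-P-\dot P_h)u_*+\dot P_h(u_*-u^+)\\
&+(P_{g_*+h}-P)v+(P_{g_*+k}-P)(u_*+v).
\end{split}
\]
The last term is supported in $Z_+$, and the others in $Z$. Clearly $\mathcal N(0)=0$. By \eqref{e:quasi} and Lemma \ref{l:linear}, each term has Lipschitz constant $\lesssim\delta^{1/2}$ on the ball $\|f\|\le\delta^{1/2}$. Also $\|Pu_*\|\lesssim\delta$.

So for large $E$, the map $f\mapsto-Pu_*-\mathcal N(f)$ is a contraction of this ball into itself. At its fixed point, $u_*+v\in H^2(X)$ solves $(\Delta_{g'}+E')(u_*+v)=0$. It is nonzero by \eqref{e:quasi} and \eqref{e:spread}. Finally $g'\in\M^\flat$, and every $C^j$ norm of $g'-g_*$ is $O(\delta^{1/4})$, which tends to zero as $E\to\infty$.
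\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Fix a complete distance function on $\M_U$. By \eqref{e:compact}, the set of metrics for which a given positive non-threshold energy is an eigenvalue is closed.

For $n=\infty$, start with any metric in $\M^\flat$ and with $\E=\varnothing$. Apply Proposition \ref{p:create} repeatedly, with steps whose lengths have an arbitrarily small sum, and with new eigenvalues tending to infinity. The limiting metric has all of these eigenvalues.

For $n<\infty$, apply Proposition \ref{p:create} only $n$ times. This gives a metric $g\in\M^\flat$, as close as we like to a given one, with an admissible set $\E$ of $n$ eigenvalues. Let $\mathcal C$ be the closure in $\M_U$ of the set of metrics in $\M^\flat$ which have $\E$ among their eigenvalues. Every metric in $\mathcal C$ has $\E$ among its eigenvalues.

Write $(0,\infty)\setminus\E$ as a countable union of sets $I$ as in Proposition \ref{p:remove}. For each $I$, the condition that $\K(E)=0$ for all $E\in I$ is open by \eqref{e:compact}, and dense in $\mathcal C$ by that proposition. By Baire's theorem, a residual subset of $\mathcal C$ has $\K(E)=0$ for all positive $E\notin\E$. These metrics have point spectrum exactly $\E$, and they accumulate at $g$.
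\end{proof}

\begin{proof}[Proof of Corollary \ref{c:generic}]
When $n=0$ in the last proof, $\mathcal C=\M_U$. So a residual set of metrics has $\K(E)=0$ for all $E>0$. For these, \eqref{e:lap} gives continuity of the cutoff resolvent for every cutoff, and hence absolute continuity of the spectrum. Then $\cos(t\sqrt{-\Delta})f$ tends weakly to zero. It is bounded in $H^1$, so it tends to zero in $L^2$ on compact sets.

The case $n=\infty$ shows that $\mathcal B=\varnothing$. By Corollary \ref{c:dich}, the $\varphi$-slow metrics are therefore also residual in $\M_U$.
\end{proof}

\begin{thebibliography}{AHM}

\bibitem[AHM]{AHM} S. Agmon, I. Herbst, and S. Maad Sasane, \emph{Persistence of embedded eigenvalues}, J. Funct. Anal. 261 (2011), 451--477.

\bibitem[Bu]{Bu} N. Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. 180 (1998), 1--29.

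\bibitem[CDN]{CDN} G. Cardone, T. Durante, and S. A. Nazarov, \emph{Embedded eigenvalues of the Neumann problem in a strip with a box-shaped perturbation}, J. Math. Pures Appl. 112 (2018), 1--40.

\bibitem[CV]{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

\bibitem[CD1]{CD1} T. J. Christiansen and K. Datchev, \emph{Resolvent estimates on asymptotically cylindrical manifolds and on the half line}, arXiv:1705.08969.

\bibitem[CD2]{CD2} T. J. Christiansen and K. Datchev, \emph{Wave asymptotics for waveguides and manifolds with infinite cylindrical ends}, arXiv:1705.08972.

\bibitem[CD3]{CD3} T. J. Christiansen and K. Datchev, \emph{Manifolds with cylindrical ends having a finite and positive number of embedded eigenvalues}, arXiv:2007.04092.

\bibitem[CD4]{CD4} T. J. Christiansen and K. Datchev, \emph{Resolvent estimates, wave decay, and resonance-free regions for star-shaped waveguides}, arXiv:1910.01038.

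\bibitem[CZ]{CZ} T. Christiansen and M. Zworski, \emph{Spectral asymptotics for manifolds with cylindrical ends}, Ann. Inst. Fourier 45 (1995), 251--263.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens II}, Ann. Inst. Fourier 33 (1983), 87--113.

\bibitem[ELV]{ELV} D. V. Evans, M. Levitin, and D. Vassiliev, \emph{Existence theorems for trapped modes}, J. Fluid Mech. 261 (1994), 21--31.

\bibitem[Gr]{Gr} L. M. Graves, \emph{Some mapping theorems}, Duke Math. J. 17 (1950), 111--114.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968), 193--218.

\bibitem[LR]{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995), 335--356.

\bibitem[Li]{Li} J.-L. Lions, \emph{Exact controllability, stabilization and perturbations for distributed systems}, SIAM Rev. 30 (1988), 1--68.

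\bibitem[LM]{LM} A. Logunov and E. Malinnikova, \emph{Quantitative propagation of smallness for solutions of elliptic equations}, Proc. Int. Congr. Math. (Rio de Janeiro, 2018); arXiv:1711.10076.

\bibitem[Me]{Me} R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem[Na]{Na} S. A. Nazarov, \emph{Enforced stability of an eigenvalue in the continuous spectrum of a waveguide with an obstacle}, Zh. Vychisl. Mat. Mat. Fiz. 52 (2012), 521--538.

\bibitem[Pa]{Pa} L. Parnovski, \emph{Spectral asymptotics of the Laplace operator on manifolds with cylindrical ends}, Internat. J. Math. 6 (1995), 911--920.

\end{thebibliography}

\end{document}
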